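\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Varieties parameterized by invariants of finite groups]{On the arithmetic Cohen-Macaulayness of varieties parameterized by the invariants of an arbitrary finite group.}
\author{Claude}
\date{Autonomous unpublished manuscript}

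\begin{abstract}
Let $G\subset GL(n+1,k)$ be any finite group whose order $d$ is invertible in $k$, and let $X_d$ be the projective variety parameterized by its invariants of degree $d$. We prove that $X_d$ is the quotient $\PP^n/G$ and that it is projectively normal and arithmetically Cohen-Macaulay. This removes all hypotheses on the structure of the group from a theorem of Colarte, Mezzetti and Mir\'o-Roig, and it answers a question of Kannan, Pattanayak and Sardar, who settled solvable groups and reflection groups. The proof goes through a sharp extension of the Erd\H{o}s-Ginzburg-Ziv theorem: every form of degree $2d-1$ lies in the ideal generated by the invariants of degree $d$. We also show that the ideal of $X_d$ is generated by quadrics and cubics, and that the invariants of degree $td$ generate a Koszul algebra for all $t\geq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

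In 1965 \cite{Grob}, Gr\"obner asked which projections of Veronese varieties are arithmetically Cohen-Macaulay (aCM for short). A large supply of such projections comes from Togliatti systems. These are artinian ideals, introduced by Mezzetti, Mir\'o-Roig and Ottaviani in \cite{MMO}, whose failure of the weak Lefschetz property reflects a Laplace equation on the apolar variety. The first example, $(x_0^3,x_1^3,x_2^3,x_0x_1x_2)$, is generated by the cubic invariants of a group of order $3$, and it suggests the following construction.

Let $G\subset GL(n+1,k)$ be a finite group of order $d$ acting on $R=k[x_0,\ldots,x_n]$. We write $I_m\subset R$ for the ideal generated by the invariants of degree $m$, and $X_m$ for the projective variety that they parameterize. The main theorem of Colarte, Mezzetti and Mir\'o-Roig \cite[Theorem 3.3]{CMM} says that $X_d$ is aCM when $G$ is cyclic and diagonal. Its core is the fact that the invariants of degree $d$ generate the algebra $\bigoplus_{t\geq0}R^G_{td}$, which they derive from the Erd\H{o}s-Ginzburg-Ziv theorem \cite{EGZ}. Dihedral groups acting on the plane were treated afterwards in \cite{CMMS}.

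The same generation problem had appeared in geometric invariant theory. Kannan, Pattanayak and Sardar \cite{KPS} asked whether $\PP^n/G$ is projectively normal with respect to the descent of $\mathcal O(d)$. They proved it for solvable groups and for groups generated by pseudo-reflections, again by means of \cite{EGZ}. For an arbitrary finite group, the results that we know of require a larger degree: $m=d!$ (Chu, Hu and Kang \cite{CHK}), $m=\mathrm{lcm}(1,\ldots,d)$ (Goyal and Pattanayak \cite{GP}), or $m=td$ with $t\geq n$ (Hanumanthu and Kannan \cite{HK}).

In this paper we solve the problem for all finite groups of order invertible in $k$. Let $\delta\leq d$ be the order of the image of $G$ in $PGL(n+1,k)$, and let $m\geq\delta$ be any multiple of the exponent of $G$, for instance $m=d$. Our first result, Theorem \ref{thm:EGZ}, is the inclusion
$$R_{m+\delta-1}\subset I_m .$$
In particular $R_{2d-1}\subset I_d$, which for cyclic groups is the Erd\H{o}s-Ginzburg-Ziv theorem. Our main result, Theorem \ref{thm:main}, follows from it:
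\begin{quote}
\emph{The invariants of degree $m$ generate $\bigoplus_{t\geq 0}R^G_{tm}$, and $X_m\cong\PP^n/G$ is projectively normal and aCM.}
\end{quote}

We then study the equations of $X_m$ (Theorem \ref{thm:syz}). Its ideal is generated by quadrics and cubics, as was shown in the monomial setting by Colarte-G\'omez and Mir\'o-Roig \cite{CM}. The variety $X_{(p+1)d}$ has property $N_p$ in every dimension, whereas \cite{HK} gives this for $X_{(p+n)d}$. Moreover, the coordinate ring of $X_{td}$ is Koszul for all $t\geq2$; see \cite{CMN} for the Koszul property of $X_d$ itself when $G$ is abelian.

The argument of \cite{KPS} for solvable groups climbs a composition series, so it cannot treat a non-abelian simple group. Our proof uses neither the structure of $G$ nor \cite{EGZ}. Derksen \cite{D1} related the ideal generated by \emph{all} invariants of positive degree to the union of the linear spaces $\{y=gx\}$, and Derksen and Sidman \cite{DS1,DS2} bounded the regularity of such unions, building on an argument of Conca and Herzog \cite{CH}. To isolate the invariants of a single degree, one needs \emph{bihomogeneous} polynomials, that is, one has to work with the graphs of the elements of $G$ in $\PP^n\times\PP^n$. These are not linear spaces. The new ingredient is Proposition \ref{prop:key}, which reduces the relevant interpolation problem on the graphs, with no loss of degree, to problems on finitely many linear arrangements.

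\medskip
The paper is arranged as follows. Section \ref{sec:prelim} gathers the tools that we borrow. Section \ref{sec:main} contains the interpolation result and the main theorem, and Section \ref{sec:syz} deals with syzygies. In Section \ref{sec:GT} we show that, in characteristic zero and for $n\geq2$, every non-abelian group without non-trivial scalars gives a $GT$-system. Section \ref{sec:ex} shows that the degree $m+\delta-1$ is optimal, and that the hypotheses on $m$ and on the characteristic cannot be dropped.

\medskip
\noindent{\bf Notation.} The field $k$ is algebraically closed, $V=k^{n+1}$, and $R=k[x_0,\ldots,x_n]$ is the ring of polynomial functions on $V$, with irrelevant ideal $\mm$. Except in Example \ref{ex:modular}, $G\subset GL(V)$ is a finite group whose order $d$ is invertible in $k$. We denote by $e$ its exponent, by $\delta$ the order of its image in $PGL(V)$, and by $\Omega\subset k^*$ the group of $e$th roots of unity.

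\section{Preliminaries.}\label{sec:prelim}

Here we recall what is needed on rings of invariants, on Castelnuovo-Mumford regularity and on Togliatti systems.

\subsection{Rings of invariants and quotient varieties}

For $m\geq 1$ we set $\mu_m=\dim R^G_m$ and
$$A=A_{G,m}:=\bigoplus_{t\geq0}R^G_{tm}.$$
Then $\Proj A=\PP^n/G$ and $R$ is integral over $A$. Averaging over $G$ and discarding the degrees not divisible by $m$ gives an $A$-linear projection $\rho:R\to A$. Hence $A$ is a direct summand of $R$, and so it is a normal domain.

\begin{theorem}[{\cite[Proposition 12]{HE}}]\label{thm:HE}
Let $B$ be a Cohen-Macaulay ring which is integral over a subring $B'$. If there is a $B'$-linear projection $B\to B'$, then $B'$ is Cohen-Macaulay.
\end{theorem}

A basis of $R^G_m$ defines a rational map $\varphi_m:\PP^n\dashrightarrow\PP^{\mu_m-1}$, and $X_m$ is the closure of its image. The homogeneous coordinate ring of $X_m$ is the subalgebra $k[R^G_m]\subset A$. We say that $X_m$ is \emph{aCM} if this ring is Cohen-Macaulay, and \emph{projectively normal} if it is normal.

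\begin{definition}
A degree $m$ is \emph{admissible} for $G$ if $e$ divides $m$ and $m\geq\delta$.
\end{definition}

All positive multiples of $d$ are admissible.

\subsection{Castelnuovo-Mumford regularity}

We refer to \cite[Section 20.5]{E} for the regularity $\reg M$ of a finitely generated graded $R$-module, and we put $\reg 0=-\infty$. If $\ell$ is a general linear form, then by \cite[Proposition 20.20]{E}
\begin{equation}\label{eq:hyperplane}
\reg M=\max\{\reg H^0_{\mm}(M),\ \reg M/\ell M\}.
\end{equation}
For $r\geq 0$, we call a homogeneous ideal $J$ \emph{$r$-regular} if $\reg R/J\leq r-1$. Such an ideal is generated in degrees at most $r$, and it agrees with its saturation $J^{sat}$ in all degrees $\geq r$. The unit ideal is $0$-regular.

Given a subspace $U\subset R_1$, we say that $J$ is \emph{defined over $U$} if it is generated by elements of $k[U]$. In that case $J$ is $r$-regular if and only if the ideal $J\cap k[U]$ of $k[U]$ is $r$-regular.

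The next lemma is a case of the approximation theorem of Derksen and Sidman \cite[Corollary 3.6]{DS2}. We recall its proof.

\begin{lemma}\label{lem:DS}
Let $J,J_1,\ldots,J_s$ be homogeneous ideals and let $U_1,\ldots,U_s\subset R_1$ be subspaces such that
$$U_iJ_i\subset J\subset J_i\qquad(1\leq i\leq s).$$
Assume that all these ideals are defined over $U=U_1+\cdots+U_s$, which is automatic if $U=R_1$. If every $J_i$ is $r$-regular, where $r\geq0$, then $J$ is $(r+1)$-regular.
\end{lemma}

\begin{proof}
Replacing $R$ by $k[U]$, we may assume that $U=R_1$. We use induction on the number of variables; if there are none, the claim is clear. Let $\ell$ be a general linear form. By \eqref{eq:hyperplane} the images of the $J_i$ in $R/(\ell)$ are $r$-regular, so $\reg R/(J,\ell)\leq r$ by induction. By \eqref{eq:hyperplane} again, it remains to show that every form $f\in J^{sat}$ of degree $\geq r+1$ lies in $J$.

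The class of $f$ in $R/(J,\ell)$ is $\mm$-torsion of degree $\geq r+1$, hence zero. Write $f=f_0+\ell f_1$ with $f_0\in J$. Since $\ell$ is general and $\ell f_1\in J^{sat}$, we have $f_1\in J^{sat}\subset J_i^{sat}$. As $\deg f_1\geq r$, it follows that $f_1\in J_i$ for all $i$. Therefore $\ell f_1\in\sum_iU_iJ_i\subset J$.
\end{proof}

For a standard graded $k$-algebra $B$, let $t_i(B)$ be the top degree of $\Tor_i^B(k,k)$, and set $\rate(B)=\sup_{i\geq2}(t_i(B)-1)/(i-1)$. The algebra $B$ is \emph{Koszul} if $t_i(B)\leq i$ for all $i$.

\begin{theorem}[Backelin \cite{B}; see also \cite{ERT}]\label{thm:Backelin}
The Veronese subalgebra $\bigoplus_jB_{cj}$ is Koszul for every positive integer $c\geq\rate(B)$.
\end{theorem}

\subsection{Togliatti systems}

In characteristic zero, an artinian ideal minimally generated by $r\leq\binom{n+d-1}{n-1}$ forms of degree $d$ is a \emph{Togliatti system} if these forms become linearly dependent on a general hyperplane. By \cite[Theorem 3.2]{MMO}, this is equivalent to the failure of the weak Lefschetz property in degree $d-1$. Following \cite{CMMS}, it is a \emph{$GT$-system with group $G$} if, in addition, the associated morphism is a Galois covering of its image with group $G$. The image is then called a \emph{$GT$-variety}.

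\section{The arithmetic Cohen-Macaulayness of $X_m$.}\label{sec:main}

In this section we prove the main theorem. Let $P=k[x,y]$ be the ring of polynomial functions on $V\times V$, and let $P_{a,b}$ be its component of degree $a$ in $x$ and degree $b$ in $y$. Our aim is to describe the restrictions to the diagonal of those $\Phi\in P_{a,b}$ which vanish on the graphs of some prescribed elements of $G$.

Every $g\in G$ is diagonalizable, with eigenvalues in $\Omega$. For $c\in\Omega$ we put
$$W_{g,c}=\{\ell\in R_1\mid \ell(gx)=c\,\ell(x)\},\qquad U_{g,c}=\bigoplus_{c'\neq c}W_{g,c'} .$$
Thus $R_1=\bigoplus_cW_{g,c}$. The space $U_{g,c}$ consists of the forms $\ell(x)-\ell(c^{-1}gx)$ with $\ell\in R_1$, which are the linear forms vanishing on $\ker(g-c)$.

\begin{notation}\label{not:D}
Fix a subset $T\subset G$ with $q$ elements. For a map $\lambda:T\to\Omega$, $g\mapsto\lambda_g$, and a subset $T'\subset T$, we define the homogeneous ideal
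$$D_{T'}^\lambda=\{\Phi(x,x)\mid \Phi\in P,\ \Phi(x,\lambda_g^{-1}gx)=0\text{ for all }g\in T'\}\subset R .$$
It depends only on the restriction of $\lambda$ to $T'$. We also set $U_\lambda=\sum_{g\in T}U_{g,\lambda_g}$.

If $\lambda$ is defined only on a subset of $T$, we put $D_{T'}^\lambda=\bigcap_\nu D_{T'}^\nu$, where $\nu:T\to\Omega$ runs over the extensions of $\lambda$. In both cases we set
$$C_T^\lambda=\sum_{g\in T}D_{\{g\}}^\lambda\,D_{T\setminus\{g\}}^\lambda .$$
When $\lambda$ is the empty map we simply write $D_{T'}$ and $C_T$. Note that $D_{T'}$ does not depend on the choice of $T\supset T'$.
\end{notation}

For $\lambda:T\to\Omega$ and $g\in T'$, the definition gives $D_\emptyset^\lambda=R$ and
\begin{equation}\label{eq:basic}
D^\lambda_{\{g\}}=(U_{g,\lambda_g}),\qquad U_{g,\lambda_g}D^\lambda_{T'\setminus\{g\}}\subset D^\lambda_{T'}\subset D^\lambda_{T'\setminus\{g\}} .
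\end{equation}

We begin with the case in which all the scalars $\lambda_g$ are fixed. It concerns an arrangement of linear spaces.

\begin{lemma}\label{lem:linear}
Let $q\geq1$ and $\lambda:T\to\Omega$. The ideals $D_T^\lambda$ and $C_T^\lambda$ are defined over $U_\lambda$ and are $q$-regular.
\end{lemma}

\begin{proof}
Write $y=x+u$. The ideal of the linear space $\{y=\lambda_g^{-1}gx\}$ is generated by the forms $\ell(u)+\ell(x)-\ell(\lambda_g^{-1}gx)$ with $\ell\in R_1$. These lie in the subring $k[U_\lambda][u]$. As $P$ is a polynomial ring over this subring, any intersection of these ideals is also generated by elements of $k[U_\lambda][u]$. Setting $u=0$, we see that all the ideals $D^\lambda_{T'}$ are defined over $U_\lambda$. Hence so is $C_T^\lambda$.

By \eqref{eq:basic}, for every $g\in T$ we have
$$U_{g,\lambda_g}D^\lambda_{T\setminus\{g\}}\subset C_T^\lambda\subset D_T^\lambda\subset D^\lambda_{T\setminus\{g\}} .$$
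The ideals $D^\lambda_{T\setminus\{g\}}$ are $(q-1)$-regular, by induction on $q$ if $q\geq 2$, and trivially if $q=1$. So Lemma \ref{lem:DS} applies to both $C_T^\lambda$ and $D_T^\lambda$.
\end{proof}

Next we release the scalars one at a time. Each of them costs one unit of regularity.

\begin{lemma}\label{lem:release}
Let $q\geq 1$. The ideal $C_T$ is $2q$-regular, and it contains every form of degree $\geq2q$ which belongs to $C_T^\lambda$ for all $\lambda:T\to\Omega$.
\end{lemma}

\begin{proof}
Let $\lambda$ be defined on a proper subset $T_0\subset T$, and choose $h\in T\setminus T_0$. For $c\in\Omega$, let $\lambda[c]$ be the extension of $\lambda$ to $T_0\cup\{h\}$ with value $c$ at $h$. We claim that
\begin{equation}\label{eq:release}
W_{h,c}\,C_T^{\lambda[c]}\subset C_T^\lambda\subset C_T^{\lambda[c]} .
\end{equation}
The second inclusion is clear. For the first, note that $D_{T'}^{\lambda[c]}=D_{T'}^\lambda$ if $h\notin T'$, and that $h$ is involved in exactly one factor of each summand of $C_T^\lambda$. So it is enough to prove that $W_{h,c}D_{T'}^{\lambda[c]}\subset D_{T'}^\lambda$ when $h\in T'$.

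Take $\ell\in W_{h,c}$, $f\in D_{T'}^{\lambda[c]}$ and an extension $\nu:T\to\Omega$ of $\lambda$. If $\nu_h=c$, then $f\in D^\nu_{T'}$. If $\nu_h\neq c$, then $\ell\in U_{h,\nu_h}$. Moreover $f\in D^\nu_{T'\setminus\{h\}}$, because this ideal does not depend on the value of $\nu$ at $h$. In both cases $\ell f\in D^\nu_{T'}$, by \eqref{eq:basic}. This proves \eqref{eq:release}.

We now argue by descending induction on $|T_0|$, using that $\sum_cW_{h,c}=R_1$. Starting from Lemma \ref{lem:linear}, the inclusions \eqref{eq:release} and Lemma \ref{lem:DS} show that $C_T^\lambda$ is $(2q-|T_0|)$-regular whenever $\lambda$ has domain $T_0$. In particular $C_T$ is $2q$-regular. If $f$ lies in $C_T^\nu$ for all $\nu:T\to\Omega$, the same induction gives $\mm^{q-|T_0|}f\subset C_T^\lambda$. Hence $f\in C_T^{sat}$, and $f\in C_T$ as soon as $\deg f\geq2q$.
\end{proof}

We can now prove the interpolation result on which the paper rests.

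\begin{proposition}\label{prop:key}
Let $T\subset G$ have $q$ elements and let $a,b\geq q$. For every form $f\in D_T$ of degree $a+b$ there exists $\Psi\in P_{a,b}$ such that
$$\Psi(x,x)=f(x)\qquad\text{and}\qquad\Psi(x,gx)=0\ \text{ for all }g\in T .$$
\end{proposition}

\begin{proof}
We use induction on $q$. For $q=0$ the claim is that $R_aR_b=R_{a+b}$. Let $q\geq1$. The forms $f$ for which $\Psi$ exists make up a vector space.

Let $H\subset G$ be the subgroup generated by $T$, and write $V=N\oplus\bigoplus_\chi E_\chi$. Here $E_\chi$ is the isotypic component of the one-dimensional character $\chi$ of $H$, and $N$ is the sum of the other isotypic components. This decomposition gives a multigrading on $R$ and, treating $x$ and $y$ alike, on $P$. Every $\lambda_g^{-1}g$ preserves the summands, so the ideals $D_T^\lambda$ and their intersection $D_T$ are multigraded. We may therefore assume that $f$ is multihomogeneous.

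For $\lambda:T\to\Omega$, the zero locus of $U_\lambda$ is $\bigcap_{g\in T}\ker(g-\lambda_g)$, which is either $0$ or one of the $E_\chi$. Thus $R_1=U_\lambda\oplus U'_\lambda$, where $U'_\lambda=0$ in the first case, and $U'_\lambda$ is the space of linear forms vanishing on all summands other than $E_\chi$ in the second. We have
\begin{equation}\label{eq:z}
z(\lambda_g^{-1}gx)=z(x)\qquad\text{for all }z\in U'_\lambda\text{ and }g\in T .
\end{equation}
The form $f$ is homogeneous in the variables of $U_\lambda$, say of degree $j_\lambda$. Since $f\in D_T^\lambda$ and this ideal is defined over $U_\lambda$, we can write
\begin{equation}\label{eq:expand}
f=\sum_\alpha f_\alpha z^\alpha,\qquad f_\alpha\in D_T^\lambda\cap k[U_\lambda],\quad\deg f_\alpha=j_\lambda ,
\end{equation}
where the $z^\alpha$ are the monomials of degree $a+b-j_\lambda$ in a basis of $U'_\lambda$.

\medskip
\noindent\underline{Case 1}: $j:=j_\lambda\leq q$ for some $\lambda$. It suffices to treat one summand $f_\alpha z_1\cdots z_{a+b-j}$ of \eqref{eq:expand}, with $z_i\in U'_\lambda$. Choose a form $\Phi\in P$ of degree $j$ such that $\Phi(x,x)=f_\alpha$ and $\Phi(x,\lambda_g^{-1}gx)=0$ for all $g\in T$. Write $\Phi=\sum_{i=0}^j\Phi_i$ with $\Phi_i\in P_{j-i,i}$. Since $j\leq a$ and $j\leq b$, we have $0\leq b-i\leq a+b-j$ for $0\leq i\leq j$, and we can set
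$$\Psi(x,y)=\sum_{i=0}^j\Phi_i(x,y)\,z_1(y)\cdots z_{b-i}(y)\,z_{b-i+1}(x)\cdots z_{a+b-j}(x)\in P_{a,b}.$$
Then $\Psi(x,x)=f_\alpha z_1\cdots z_{a+b-j}$. For $g\in T$, \eqref{eq:z} gives
$$\lambda_g^{-b}\,\Psi(x,gx)=\Psi(x,\lambda_g^{-1}gx)=\Phi(x,\lambda_g^{-1}gx)\,z_1(x)\cdots z_{a+b-j}(x)=0 .$$

\medskip
\noindent\underline{Case 2}: $j_\lambda>q$ for all $\lambda$. By Lemma \ref{lem:linear}, the ideal $D_T^\lambda\cap k[U_\lambda]$ of $k[U_\lambda]$ is generated in degrees at most $q$. So every $f_\alpha$ in \eqref{eq:expand} lies in $U_\lambda D_T^\lambda$, which is contained in $C_T^\lambda$ by \eqref{eq:basic}. Hence $f\in C_T^\lambda$ for all $\lambda:T\to\Omega$. As $a+b\geq2q$, Lemma \ref{lem:release} yields
$$f\in C_T=\sum_{g\in T}D_{\{g\}}D_{T\setminus\{g\}} .$$
In coordinates which diagonalize $g$, the ideal $D_{\{g\}}=\bigcap_c(U_{g,c})$ is monomial. It is generated by the products $\ell\ell'$ with $\ell\in W_{g,c}$, $\ell'\in W_{g,c'}$ and $c\neq c'$. We may thus assume that $f=\ell\ell'f'$, where $f'\in D_{T\setminus\{g\}}$ has degree $a+b-2$. The form
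$$\Theta(x,y)=\frac{c'\,\ell(y)\ell'(x)-c\,\ell(x)\ell'(y)}{c'-c}\in P_{1,1}$$
satisfies $\Theta(x,x)=\ell\ell'$ and $\Theta(x,gx)=0$. By induction there is $\Psi'\in P_{a-1,b-1}$ with $\Psi'(x,x)=f'$ which vanishes on the graphs of the elements of $T\setminus\{g\}$. We take $\Psi=\Theta\Psi'$.
\end{proof}

\begin{theorem}\label{thm:EGZ}
If $m$ is admissible for $G$, then $R_{m+\delta-1}\subset I_m$. In particular, $R_{2d-1}\subset I_d$.
\end{theorem}

\begin{proof}
Set $a=\delta-1$ and let $f\in R_{a+m}$. Choose representatives $g_1,\ldots,g_\delta\in G$ of the image of $G$ in $PGL(V)$. We show by induction on $s\leq\delta$ that there is $\Phi\in P_{a,m}$ with
\begin{equation}\label{eq:interp}
\Phi(x,g_ix)=f(x)\qquad\text{for }1\leq i\leq s .
\end{equation}
For $s=0$ we take $\Phi=0$. Suppose that $\Phi$ satisfies \eqref{eq:interp} for all $i<s$, and put $T=\{g_s^{-1}g_i\mid i<s\}$. Consider the polynomial
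$$\Delta(x,y)=f(x)-\Phi(x,g_sy).$$
For $g=g_s^{-1}g_i\in T$ and $c\in\Omega$ we have $c^m=1$, and therefore
$$\Delta(x,c^{-1}gx)=f(x)-c^{-m}\Phi(x,g_ix)=0 .$$
Hence $\Delta(x,x)\in D_T^\lambda$ for every $\lambda:T\to\Omega$, that is, $\Delta(x,x)\in D_T$. Since $|T|\leq a\leq m$, Proposition \ref{prop:key} provides $\Psi\in P_{a,m}$ with $\Psi(x,x)=\Delta(x,x)$ and $\Psi(x,gx)=0$ for all $g\in T$. Then $\Phi(x,y)+\Psi(x,g_s^{-1}y)$ satisfies \eqref{eq:interp} for all $i\leq s$.

Now let $\Phi$ satisfy \eqref{eq:interp} with $s=\delta$. Every $g\in G$ has the form $cg_i$ with $c\in\Omega$, so $\Phi(x,gx)=f(x)$ for all $g\in G$. The average $\frac1d\sum_{g\in G}\Phi(x,gy)$ belongs to $R_a\otimes R^G_m$, and its restriction to $y=x$ is $f$. Thus $f\in R_aR^G_m\subset I_m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subset GL(n+1,k)$ be any finite group of order $d$ invertible in $k$, and let $m$ be admissible for $G$, for instance $m=d$. Then $R^G_m$ generates the algebra $A=\bigoplus_{t\geq0}R^G_{tm}$. The morphism $\varphi_m:\PP^n\to X_m$ is the quotient of $\PP^n$ by $G$, and $X_m$ is projectively normal and aCM.
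\end{theorem}

\begin{proof}
Let $f_1,\ldots,f_{\mu_m}$ be a basis of $R^G_m$, and let $f\in R^G_{tm}$ with $t\geq2$. As $tm\geq m+\delta-1$, Theorem \ref{thm:EGZ} gives $f=\sum p_if_i$ with $p_i\in R_{(t-1)m}$. Applying $\rho$, we get $f=\sum\rho(p_i)f_i$ with $\rho(p_i)\in R^G_{(t-1)m}$. By induction on $t$, we conclude that $A=k[R^G_m]$.

The ideal $I_m$ is artinian, so $\varphi_m$ is a morphism, and its image is $X_m=\Proj A=\PP^n/G$. The coordinate ring $A$ is normal, and it is Cohen-Macaulay by Theorem \ref{thm:HE}.
\end{proof}

\begin{corollary}
Let $Y\subset\PP^n$ be a $G$-stable closed subvariety and let $m$ be admissible. Then $\varphi_m(Y)\cong Y/G$. If $Y$ is aCM (respectively, projectively normal), then so is $\varphi_m(Y)$.
\end{corollary}

\begin{proof}
Let $B=R/I(Y)$. Taking invariants is exact, so $A$ surjects onto $B'=\bigoplus_tB^G_{tm}$. By Theorem \ref{thm:main}, $B'$ is the coordinate ring of $\varphi_m(Y)$. It is a direct summand of $B$, and $B$ is integral over it. So $B'$ is normal if $B$ is, and Theorem \ref{thm:HE} gives the rest.
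\end{proof}

\section{Equations and syzygies of $X_m$.}\label{sec:syz}

In this section $m$ is admissible and $\sigma=m+\delta\leq2m$. By Theorem \ref{thm:EGZ} we have $\mm^{\sigma-1}\subset I_m$. We turn this inclusion into bounds on syzygies by the method of Derksen \cite{D2} and of Chardin and Symonds \cite{CS}.

Write $A=S/I(X_m)$, where $S=k[w_1,\ldots,w_{\mu_m}]$ and $\deg w_i=1$. The projectively normal variety $X_m$ has \emph{property $N_p$} if $\Tor_i^S(A,k)_j=0$ whenever $1\leq i\leq p$ and $j\geq i+2$.

\begin{lemma}\label{lem:complex}
Let $\cdots\to F_1\to F_0=R$ be a complex of finitely generated graded free $R$-modules whose homology is annihilated by $I_m$. Denote by $Z_j\subset F_j$ the cycles, with $Z_0=R$. If $F_j$ is generated in degrees $\leq j\sigma$ for all $j\leq i$, then $Z_i/I_mZ_i$ vanishes in degrees $>(i+1)\sigma-2$.
\end{lemma}

\begin{proof}
We prove by induction that $\reg Z_j\leq j\sigma$ for $j\leq i$. This is clear for $j=0$. If it holds for $j$, then $Z_j$ is generated in degrees $\leq j\sigma$. Hence $Z_j/I_mZ_j$ vanishes in degrees $>(j+1)\sigma-2$, which for $j=i$ is the assertion.

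Let $j<i$. The homology $H_j=Z_j/B_j$ is a quotient of $Z_j/I_mZ_j$, so $\reg H_j\leq(j+1)\sigma-2$. The exact sequences
$$0\to B_j\to Z_j\to H_j\to0,\qquad0\to Z_{j+1}\to F_{j+1}\to B_j\to0$$
give first $\reg B_j\leq(j+1)\sigma-1$ and then $\reg Z_{j+1}\leq(j+1)\sigma$.
\end{proof}

\begin{theorem}\label{thm:syz}
Let $m$ be admissible for $G$.
\begin{itemize}
\item[(i)] The ideal $I(X_m)$ is generated by quadrics and cubics.
\item[(ii)] If $m\geq(p+1)\delta-1$, then $X_m$ has property $N_p$.
\item[(iii)] We have $\rate(A)\leq2$, and the coordinate ring of $X_{tm}$ is Koszul for every $t\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $R=A\oplus M$ with $M=\ker\rho$, a graded $A$-module.

(i) and (ii). Let $F_\bullet$ be the Koszul complex over $R$ of a basis of $R_m^G$. It satisfies the hypotheses of Lemma \ref{lem:complex} for every $i$. The space $\Tor_i^S(A,k)_j$ is a direct summand of $H_i(F_\bullet)_{jm}$. So it can be non-zero only if
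$$jm\leq(i+1)(m+\delta)-2 .$$
For $i=1$ this gives $j\leq3$. The variety $X_m$ is non-degenerate, so (i) follows. For $j\geq i+2$ the inequality gives $m\leq(i+1)\delta-2$, and (ii) follows.

(iii) Let $E_\bullet$ be the minimal free resolution of $k$ over $A$, with the grading inherited from $R$. We now put
$$F_\bullet=E_\bullet\otimes_AR=E_\bullet\oplus(E_\bullet\otimes_AM).$$
Its homology $\Tor^A(k,R)$ is annihilated by the irrelevant ideal $A_+$ of $A$, hence by $I_m=A_+R$. We have $I_mZ_i(F_\bullet)=A_+Z_i(F_\bullet)$, and the above splitting is $A$-linear. Therefore, for $i\geq1$,
$$\Tor_{i+1}^A(k,k)\cong Z_i(E_\bullet)/A_+Z_i(E_\bullet)$$
is a direct summand of $Z_i(F_\bullet)/I_mZ_i(F_\bullet)$.

By Theorem \ref{thm:main}, $E_1$ is generated in degree $m\leq\sigma$. Lemma \ref{lem:complex} then shows inductively that $E_i$ is generated in degrees $\leq i\sigma-2<2im$ for all $i\geq2$. In the standard grading of $A$ this reads $t_i(A)\leq2i-1$, so $\rate(A)\leq2$. The coordinate ring of $X_{tm}$ is the $t$th Veronese subalgebra of $A$, and Theorem \ref{thm:Backelin} applies.
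\end{proof}

\section{$GT$-varieties with non-abelian group.}\label{sec:GT}

In this section $k$ has characteristic zero, $n\geq2$, and the identity is the only scalar matrix in $G$, so that $\delta=d$. In \cite[Corollary 3.4]{CMM}, $I_d$ is shown to be a $GT$-system under the assumption $\mu_d\leq\binom{n+d-1}{n-1}$. We prove that for non-abelian groups this inequality always holds. We call $g\in G$ a \emph{homology} if it has an eigenspace of dimension exactly $n$.

\begin{proposition}\label{prop:GT}
Assume that some element $g\neq1$ of $G$ is not a homology. This holds whenever $G$ is not abelian. Then $I_d$ is a $GT$-system with group $G$, and the $GT$-variety $X_d$ is aCM.
\end{proposition}

\begin{proof}
By Theorems \ref{thm:EGZ} and \ref{thm:main}, $I_d$ is artinian, $\varphi_d$ is a Galois covering with group $G$, and $X_d$ is aCM.

Let $\ell$ be a general linear form and $\Pi=\ker\ell\subset V$. The $d$ translates of $\ell$ are pairwise non-proportional. So the kernel of the restriction $R^G_d\to(R/(\ell))_d$ is the line spanned by their product. To get $\mu_d\leq\binom{n+d-1}{n-1}$, it remains to see that this restriction is not surjective. The space $\Pi\cap g^{-1}\Pi$ has dimension $n-1$, while each eigenspace of $g$ meets $\Pi$ in dimension at most $n-2$. So there is a non-zero $v\in\Pi\cap g^{-1}\Pi$ which is not an eigenvector of $g$. Then $[v]$ and $[gv]$ are distinct points of $\PP(\Pi)$ with the same image under $\varphi_d$, and surjectivity fails.

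Finally, suppose that all non-trivial elements of $G$ are homologies. We show that any two of them commute. After multiplying them by roots of unity, we get two pseudo-reflections $s,s'$ generating a finite group. If they fix the same hyperplane, they commute by Maschke's theorem. Otherwise $V=V_0\oplus Q$, where $V_0$ is their common fixed space, of dimension $n-1$, and $Q$ is a stable plane. The images of $s-1$ and $s'-1$ are distinct lines of $Q$; if they were equal, a stable complement of this line in $Q$ would be fixed by both $s$ and $s'$. If $v\in Q$ and $ss'v=v$, then $(s'-1)v=(s^{-1}-1)v$ lies on both lines, which forces $v=0$. So the fixed space of $ss'$ is $V_0$. But $ss'$ is proportional to an element of $G$, so it has an eigenspace of dimension $\geq n\geq2$, and this can only be $Q$. Thus $ss'$ is scalar on $Q$, and $s$ and $s'$ commute.
\end{proof}

For surfaces, the Hilbert function has the same shape as in the cyclic case \cite[Theorem 4.12]{CMM}.

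\begin{proposition}
Let $n=2$ and let $r$ be the number of homologies in $G$. Then
$$HF(X_d,t)=\frac d2\,t^2+\frac{r+3}{2}\,t+1\qquad\text{for all }t\geq0 .$$
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, $HF(X_d,t)$ is the average of the traces of the elements of $G$ on $R_N$, where $N=td$. The identity has trace $\binom{N+2}{2}$. An element with distinct eigenvalues $\alpha_0,\alpha_1,\alpha_2$ on $R_1$ has trace $\sum_i\alpha_i^{N+2}/\prod_{j\neq i}(\alpha_i-\alpha_j)$, which equals $1$ because $\alpha_i^N=1$. A homology with eigenvalues $\alpha,\alpha,\alpha\zeta$ has trace $\sum_{j=0}^N(N+1-j)\zeta^j=1+N/(1-\zeta)$. Inversion permutes the homologies, and $(1-\zeta)^{-1}+(1-\zeta^{-1})^{-1}=1$. So the traces add up to $\binom{N+2}{2}+(d-1)+rN/2$, and we divide by $d$.
\end{proof}

\begin{example}
In the simple subgroups $A_5$ and $PSL(2,7)$ of $GL(3,k)$, the homologies are the involutions, so $r=15$ and $r=21$ respectively. We obtain aCM $GT$-surfaces $X_{60}\subset\PP^{39}$ and $X_{168}\subset\PP^{96}$.
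\end{example}

\section{Sharpness of the results.}\label{sec:ex}

We end with examples which show the limits of the preceding theorems. In the first three, $k$ has characteristic zero.

\begin{example}
(i) Let $G=\langle\diag(1,\zeta,1,\ldots,1)\rangle$, where $\zeta$ is a primitive $d$th root of $1$, and let $d$ divide $m$. Then $\delta=d$ and $x_0^{m-1}x_1^{d-1}\notin I_m$. So the degree $m+\delta-1$ in Theorem \ref{thm:EGZ} cannot be lowered.

(ii) For $G=\langle\diag(1,\zeta,\zeta^2)\rangle$ of order $3$, the variety $X_3$ is the cubic surface $w_1w_2w_3=w_4^3$. So cubics are needed in Theorem \ref{thm:syz}(i), and $t=1$ must be excluded in Theorem \ref{thm:syz}(iii).
\end{example}

The next example gives infinitely many groups for which, among the multiples of the exponent, the admissible degrees are exactly those yielding an aCM variety.

\begin{example}\label{ex:half}
Let $m\geq4$ be even, let $\zeta$ be a primitive $m$th root of $1$, and let
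$$G=\langle\diag(1,\zeta,1,\zeta,\zeta^2,\zeta^2),\ \diag(1,1,-1,-1,1,1)\rangle .$$
Here $e=m$ and $\delta=d=2m$. We claim that $B=k[R^G_m]$ is not Cohen-Macaulay.

Let $f=x_0^{m-1}x_1^{m-1}x_2x_3$. An invariant monomial of degree $m$ in $x_0,\ldots,x_3$ which is divisible by $x_2$ involves neither $x_1$ nor $x_3$, so it is divisible by $x_2^2$. Hence $f\notin B$. On the other hand, for $i=4,5$,
$$fx_i^m=\bigl(x_0^{m/2-2}x_1x_2x_3x_i^{m/2-1}\bigr)\bigl(x_0x_1^{m-2}x_i\bigr)\bigl(x_0^{m/2}x_i^{m/2}\bigr)\in B .$$
Thus $x_5^m(fx_4^m)\in x_4^mB$, while $fx_4^m\notin x_4^mB$. The forms $x_4^m,x_5^m$ are part of the system of parameters $x_0^m,\ldots,x_5^m$ of $B$, and they are not a regular sequence. So $X_m$ is not aCM.
\end{example}

\begin{example}\label{ex:heis}
Let $G\subset GL(3,k)$ be generated by $\diag(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of $1$, and by the cyclic permutation of the variables. Then $d=27$, $e=3$ and $\delta=9$. The space $R^G_6$ is spanned by the sums over the cyclic orbits of $x_0^6$, $x_0^3x_1^3$, $x_0^4x_1x_2$ and $x_0^2x_1^2x_2^2$. All of these are symmetric polynomials, so $\varphi_6$ does not separate the $G$-orbits in $\PP^2$. Hence $R^G_m$ does not generate $A_{G,m}$ for $m=6=2\delta/3$.
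\end{example}

The hypothesis on the characteristic is necessary too, as the classical modular vector invariants show.

\begin{example}\label{ex:modular}
Let $k$ have characteristic $2$, and let $G$ be the group of order $2$ exchanging $u_i$ and $v_i$ in $k[u_1,v_1,\ldots,u_4,v_4]$. Suppose that the invariant $f=u_1u_2u_3u_4+v_1v_2v_3v_4$ is a sum of products of two quadratic invariants. Comparing degrees in each pair $(u_i,v_i)$, we may take all the factors to be of the form $u_iu_j+v_iv_j$ or $u_iv_j+v_iu_j$ with $i\neq j$, up to scalars. These vanish at $(1,\ldots,1)$, whereas $\partial f/\partial u_1$ does not, a contradiction. So $R^G_2$ does not generate $\bigoplus_tR^G_{2t}$.
\end{example}

Theorem \ref{thm:main} covers the degree $|G|$ and all its multiples, for every finite group of order invertible in $k$. Our method gives no information on the multiples of $e$ which are smaller than $\delta$. In view of Examples \ref{ex:half} and \ref{ex:heis}, we leave the following question open.

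\begin{problem}
To decide whether $R^G_m$ generates $A_{G,m}$ whenever $e$ divides $m$ and $m>2\delta/3$.
\end{problem}

\end{document}
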